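\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{chunk}[thm]{\hspace*{-1.065ex}\bf}

\numberwithin{equation}{section}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wh}{\widehat}

\def\HH{\operatorname{\mathsf{H}}}
\def\KK{\operatorname{\mathsf{K}}}
\def\pd{\operatorname{\mathsf{pd}}}
\def\depth{\operatorname{\mathsf{depth}}}
\def\Ext{\operatorname{\mathsf{Ext}}}
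\def\Hom{\operatorname{\mathsf{Hom}}}
\def\sHom{\operatorname{\underline{\mathsf{Hom}}}}
\def\Tor{\operatorname{\mathsf{Tor}}}
\def\tTor{\operatorname{\widehat{\mathsf{Tor}}}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Tor-rigidity and completion]{Tor-rigidity does not ascend to the completion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a negative answer to the question whether the completion of a Tor-rigid module over a Noetherian local ring $R$ is Tor-rigid. There are counterexamples over complete intersection domains of every positive dimension and over a three-dimensional normal Gorenstein isolated singularity, all essentially of finite type over $\CC$. We also prove that a weaker form of rigidity survives. Over the completion, the vanishing of $\dim(R)+1$ consecutive Tor modules forces all later ones to vanish. If $R$ is excellent, two suffice, and if $R$ is excellent and Henselian, one suffices. Without excellence there is no bound that is independent of the ring.
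\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper local rings are commutative and Noetherian, $R$ is a local ring with maximal ideal $\fm$, and $\wh R$ is its $\fm$-adic completion. Modules are finitely generated over the ring over which they are introduced, and $\wh M=M\otimes_R\wh R$.

An $R$-module $M$ is \emph{Tor-rigid} if, for every $R$-module $N$, the vanishing of one $\Tor_n^R(M,N)$ with $n\geq 1$ forces the vanishing of all later ones. Auslander \cite{Au} and Lichtenbaum \cite{Li} proved that all modules over regular local rings have this property. Over singular rings it can fail, even for modules of finite projective dimension \cite{He1}. Celikbas, Gheibi, Rahro Zargar and Sadeghi \cite{CGZS} showed that Tor-rigid modules that are also test modules, which they call \emph{rigid-test} modules, can take the place of the residue field in the classical criteria for finite projective dimension and for regularity.

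Many arguments in this subject begin by passing to $\wh R$. By faithful flatness, $M$ is Tor-rigid whenever $\wh M$ is. The converse is recorded in \cite[3.12]{CGZS} as a longstanding open problem:

\begin{ques}\label{mainq}
Is the completion of a Tor-rigid $R$-module a Tor-rigid $\wh R$-module?
\end{ques}

There is good evidence for an affirmative answer. The test property ascends to the completion by a theorem of Celikbas and Sather-Wagstaff \cite{CS}. Moreover the standard classes of Tor-rigid modules are stable under completion. These include modules of finite projective dimension or of finite length over hypersurfaces containing a field \cite{Li,HW1}, and integrally closed $\fm$-primary ideals \cite{CHKV}. Nevertheless the answer is no, even for local rings of complex algebraic varieties.

\begin{thm}\label{thmA}
There exist a local domain $R$ essentially of finite type over $\CC$, a rigid-test $R$-module $M$, and an $\wh R$-module $W$ of infinite projective dimension with
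$$\Tor_1^{\wh R}(\wh M,W)=0\neq \Tor_2^{\wh R}(\wh M,W).$$
Any one of the following conditions can be imposed in addition:
\begin{enumerate}[\rm(i)]
\item $R$ is one-dimensional of multiplicity three, and $M$ is cyclic of length three.
\item $R$ is a complete intersection of any prescribed positive dimension, and $M$ has finite length.
\item $R$ and $\wh R$ are three-dimensional normal Gorenstein isolated singularities, and $M$ is maximal Cohen-Macaulay.
\end{enumerate}
\end{thm}

Thus none of the properties Tor-rigid, strongly-rigid and rigid-test ascends to the completion; see (\ref{defrigid}). The same examples show that Tor-rigidity is lost on passing to the Henselization, and on adjoining a variable; see Corollary \ref{corhens}. That Tor-rigidity need not localize was already known; see, for example, \cite[Section 4]{CLM}.

Our second result shows how much is left after completion. Call a module \emph{$r$-Tor-rigid} if $r$ consecutive vanishing Tor modules force all later ones to vanish.

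\begin{thm}\label{thmB}
Let $R$ be a local ring and let $M$ be a Tor-rigid $R$-module.
\begin{enumerate}[\rm(i)]
\item $\wh M$ is $(\dim(R)+1)$-Tor-rigid over $\wh R$.
\item If $R$ is excellent, then $\wh M$ is $2$-Tor-rigid over $\wh R$.
\item If $R$ is excellent and Henselian, then $\wh M$ is Tor-rigid over $\wh R$.
\end{enumerate}
\end{thm}

By Theorem \ref{thmA}, part (ii) is optimal in every positive dimension. Its hypothesis is needed as well, since over arbitrary local rings the loss of rigidity is unbounded:

\begin{thm}\label{thmC}
For each $n\geq 1$ there exist a normal Gorenstein local domain $R$ with an isolated singularity, a rigid-test $R$-module $M$, and an $\wh R$-module $W$ with
$$\Tor_1^{\wh R}(\wh M,W)=\dots=\Tor_n^{\wh R}(\wh M,W)=0\neq \Tor_{n+1}^{\wh R}(\wh M,W).$$
For $n=2$ one can take $\dim(R)=2$.
\end{thm}

In particular the bound in Theorem \ref{thmB}(i) is optimal in dimensions one and two. We do not know whether it is optimal in higher dimensions.

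In each counterexample, the vanishing of a single Tor against $\wh M$ forces a property that the completion of an $R$-module of infinite projective dimension cannot have. The three constructions exploit, in turn, ranks along analytic branches, divisor classes that appear only after completion, and singularities of $\wh R$ that are not present in $R$.

Section 2 fixes terminology and recalls the tools we need. Theorem \ref{thmB} is proved in section 3. Parts (i) and (ii) of Theorem \ref{thmA} are proved in section 4, part (iii) in section 5, and Theorem \ref{thmC} in section 6.

\section{Definitions and preliminary results}

We write $\Omega^nN$ for the $n$th syzygy in a minimal free resolution of $N$, and $N^*$ for the dual of $N$ into the ring.

\begin{chunk}\label{defrigid} (\cite{Au,CGZS,DLM}) Let $M$ be an $R$-module and let $r\geq 1$.
\begin{enumerate}[\rm(i)]
\item $M$ is \emph{$r$-Tor-rigid} if, for all $R$-modules $N$ and all $n\geq 1$, the vanishing of $\Tor_j^R(M,N)$ for $n\leq j\leq n+r-1$ implies its vanishing for all $j\geq n$. For $r=1$ this is Tor-rigidity.
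\item $M$ is \emph{strongly-rigid} if $\pd(N)<\infty$ whenever $\Tor_n^R(M,N)=0$ for some $n\geq 1$.
\item $M$ is a \emph{rigid-test module} if it is both Tor-rigid and strongly-rigid.
\end{enumerate}
\end{chunk}

\begin{chunk}\label{koszul}
Let $\mathbf x=x_1,\dots,x_c$ lie in the maximal ideal of a local ring $B$, and let $C$ be a complex of finitely generated $B$-modules. Write $\KK(\mathbf x;C)$ for the tensor product of $C$ with the Koszul complex on $\mathbf x$.
\begin{enumerate}[\rm(i)]
\item If $\HH_j(C)=0$ for $i-c\leq j\leq i$, then $\HH_i(\KK(\mathbf x;C))=0$.
\item If $\HH_i(\KK(\mathbf x;C))=0$, then $\HH_i(C)=0$.
\item Assume $\HH_j(C)$ has finite length for all $j\geq 1$. If $\HH_i(\KK(\mathbf x;C))=0$ for some $i>c$, then $\HH_j(C)=0$ for $i-c\leq j\leq i$.
\end{enumerate}
All three follow by induction on $c$. Setting $C'=\KK(x_1,\dots,x_{c-1};C)$, one has an exact sequence
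$$\HH_i(C')\xrightarrow{x_c}\HH_i(C')\to \HH_i(\KK(\mathbf x;C))\to \HH_{i-1}(C')\xrightarrow{x_c}\HH_{i-1}(C').$$
This gives (i), and with Nakayama's lemma it gives (ii). In (iii) the module $\HH_{i-1}(C')$ has finite length because $i-1\geq c$, and $x_c$ is injective on it. Hence $\HH_{i-1}(C')=0=\HH_i(C')$, and the induction hypothesis applies in degrees $i-1$ and $i$.
\end{chunk}

\begin{chunk}\label{tate} (\cite{Bu})
Let $T$ be a Gorenstein local ring, $X$ a $T$-module and $Y$ a maximal Cohen-Macaulay $T$-module. Splicing a free resolution of $Y$ with the dual of a free resolution of $Y^*$ gives an exact complex $F$ of free modules with $Y=\coker(F_1\to F_0)$. It defines $\Omega^aY$, up to free summands, for all $a\in\ZZ$. The \emph{Tate homology} $\tTor_j^T(Y,X)=\HH_j(F\otimes_TX)$ agrees with $\Tor_j^T(Y,X)$ for $j\geq 1$, and has the following properties.
\begin{enumerate}[\rm(i)]
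\item $\tTor_j^T(\Omega^aY,\Omega^bX)\cong\tTor_{j+a+b}^T(Y,X)$ for all $a,j\in\ZZ$ and $b\geq 0$.
\item $\tTor_{-1}^T(Y,X)\cong\sHom_T(Y^*,X)$, the module of maps modulo those that factor through a free module.
\item Assume that $T$ has an isolated singularity, with punctured spectrum $U$, and that $X$ is maximal Cohen-Macaulay. Then, for $1\leq j\leq\dim(T)-2$,
$$\tTor_{-j-1}^T(Y,X)\cong\Ext_T^j(Y^*,X)\cong \HH^j(U,Y\otimes_TX).$$
\end{enumerate}
The last isomorphism holds since $Y$ is locally free on $U$, and the local cohomology of $\mathbf{R}\!\Hom_T(Y^*,X)$ vanishes in degrees less than $\depth(X)$.
\end{chunk}

\begin{chunk}\label{extended}
Let $R$ be Gorenstein with an isolated singularity. Let $\mathcal C$ be the stable category of those maximal Cohen-Macaulay $\wh R$-modules that are locally free on the punctured spectrum. Completion embeds the stable category of maximal Cohen-Macaulay $R$-modules as a full triangulated subcategory of $\mathcal C$, and each object of $\mathcal C$ is a direct summand of an object in the image; see \cite[Appendix A]{KMV} and \cite[Section 3]{Ta}. By a theorem of Thomason \cite[2.1]{Th}, such a subcategory contains, up to isomorphism, every object whose class in the Grothendieck group $K_0(\mathcal C)$ is zero.

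It follows that the modules below are, up to free summands, completions of maximal Cohen-Macaulay $R$-modules:
\begin{enumerate}[\rm(i)]
\item $X\oplus\Omega X$, for each $X$ in $\mathcal C$.
\item Each $X$ in $\mathcal C$ whose class in $G_0(\wh R)$ lies in $\ZZ[\wh R]$, provided that $\wh R$ has an isolated singularity. Indeed in that case $K_0(\mathcal C)=G_0(\wh R)/\ZZ[\wh R]$.
\end{enumerate}
Here $G_0$ is the Grothendieck group of finitely generated modules.
\end{chunk}

\begin{chunk}\label{reduce}
Let $R$ be Gorenstein of dimension $d$ and let $M'$ be an $R$-module. Assume that every maximal Cohen-Macaulay $R$-module $N$ with $\Tor_n^R(M',N)=0$ for some $n\geq 1$ is free. Then $M=\Omega^dM'$ is a rigid-test module.

To see this, let $N$ be any $R$-module. For $j\geq 1$ we have
$$\Tor_j^R(M,N)\cong\Tor_{j+d}^R(M',N)\cong\Tor_j^R(M',\Omega^dN).$$
If one of these modules is zero, then $\Omega^dN$ is free. So $\pd(N)<\infty$, and all of them are zero.
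\end{chunk}

\section{Ascent via Koszul complexes and approximation}

In this section we prove Theorem \ref{thmB}. If $R\to B$ is flat and $W$ is a $B$-module, then $\Tor_j^B(M\otimes_RB,W)\cong\Tor_j^R(M,W)$; we use this without further comment. The difficulty is that $W$ need not be finitely generated over $R$. Passing to a Koszul complex is a familiar remedy, and the first lemma records its cost.

\begin{lem}\label{lemK}
Let $R\to B$ be a local homomorphism and let $W$ be a $B$-module. Let $\mathbf x=x_1,\dots,x_c$ be elements of the maximal ideal of $B$ such that $B/\mathbf xB$ is a finitely generated $R$-module. Assume $M$ is a Tor-rigid $R$-module, $n\geq 1$, and $\Tor_j^R(M,W)=0$ for $n\leq j\leq n+c$. Then $\Tor_j^R(M,W)=0$ for all $j\geq n$.
\end{lem}

\begin{proof}
The homology of $\KK(\mathbf x;W)$ is finitely generated over $B/\mathbf xB$, hence over $R$, and lies in degrees $0,\dots,c$. So there is a quasi-isomorphism $G\to\KK(\mathbf x;W)$, where $G$ is a complex of finitely generated free $R$-modules in nonnegative degrees. Set $N=\coker(G_{c+1}\to G_c)$. Then $G_{\geq c}$ is a shifted free resolution of $N$.

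Let $F$ be a minimal free resolution of $M$ and set $C=F\otimes_RW$. For $j\geq 1$,
$$\Tor_j^R(M,N)\cong \HH_{j+c}(M\otimes_RG)\cong \HH_{j+c}(F\otimes_RG)\cong \HH_{j+c}(\KK(\mathbf x;C)).$$
By (\ref{koszul})(i) this module is zero for $j=n$. As $M$ is Tor-rigid, it is zero for all $j\geq n$. Now (\ref{koszul})(ii) gives $\Tor_j^R(M,W)=\HH_j(C)=0$ for all $j\geq n+c$.
\end{proof}

We need the fact that a complex close to an exact one is exact. This goes back to Eisenbud \cite{Ei}; we include the short proof.

\begin{chunk}\label{perturb}
Let $X_2\xrightarrow{\alpha}X_1\xrightarrow{\beta}X_0$ be an exact sequence of $R$-modules. There is an integer $s$ such that every complex $X_2\xrightarrow{\alpha'}X_1\xrightarrow{\beta'}X_0$ with $\im(\alpha-\alpha')\subseteq\fm^sX_1$ and $\im(\beta-\beta')\subseteq\fm^sX_0$ is exact.

By the Artin-Rees lemma there is a $c\geq 0$ such that, for all $j\geq 0$,
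$$\im(\alpha)\cap\fm^{j+c}X_1\subseteq\alpha(\fm^jX_2)\quad\text{and}\quad\im(\beta)\cap\fm^{j+c}X_0\subseteq\beta(\fm^jX_1).$$
Take $s=2c+1$, and let $z\in\ker(\beta')\cap\fm^jX_1$. Then $\beta(z)\in\fm^{j+s}X_0$, so $z=z_1+\alpha(y)$ with $z_1\in\fm^{j+c+1}X_1$. As $\alpha(y)\in\fm^jX_1$, we may choose $y\in\fm^{\max\{j-c,0\}}X_2$. Hence $z-\alpha'(y)=z_1+(\alpha-\alpha')(y)$ lies in $\ker(\beta')\cap\fm^{j+1}X_1$. By induction and Krull's intersection theorem, $\ker(\beta')\subseteq\bigcap_j(\im(\alpha')+\fm^jX_1)=\im(\alpha')$.
\end{chun}

\begin{chunk}\label{popescu} (Popescu \cite{Po})
Let $R$ be excellent and Henselian. Each solution in $\wh R$ of a finite system of polynomial equations over $R$ is congruent, modulo any given power of $\fm\wh R$, to a solution in $R$.
\end{chunk}

\begin{prop}\label{pattern}
Let $R$ be excellent and Henselian. Let $M$ be an $R$-module, $W$ an $\wh R$-module and $m\geq 1$. Then there is an $R$-module $N$ such that, for $1\leq j\leq m$,
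$$\Tor_j^R(M,N)=0\iff\Tor_j^{\wh R}(\wh M,W)=0.$$
\end{prop}

\begin{proof}
Let $G_{m+1}\to\dots\to G_0$ be the beginning of a minimal free resolution of $W$, with differentials given by matrices $\varphi_j$. Write $M=\coker(\rho\colon R^b\to R^a)$.

For each $j$ with $1\leq j\leq m$ and $\HH_j(G\otimes\wh M)\neq 0$, choose a cycle of $G_j\otimes\wh M$ that is not a boundary. Represent it by $z_j\in G_j\otimes\wh R^a$, so that $(\varphi_j\otimes 1)z_j=(1\otimes\rho)y_j$ for some $y_j\in G_{j-1}\otimes\wh R^b$. By Krull's intersection theorem, for $s\gg0$ we have
\begin{equation}\label{eqnb}
z_j\notin\im(\varphi_{j+1}\otimes 1)+\im(1\otimes\rho)+\fm^s(G_j\otimes\wh R^a).
\end{equation}
Enlarge $s$ so that (\ref{perturb}) applies, over $\wh R$, to $G$ in degrees $1,\dots,m$, and to $G\otimes\wh M$ in each of these degrees in which it is exact.

The relations $\varphi_j\varphi_{j+1}=0$ and $(\varphi_j\otimes 1)z_j=(1\otimes\rho)y_j$ are polynomial equations over $R$ in the entries of the $\varphi_j$, $z_j$ and $y_j$. By (\ref{popescu}) they have a solution $\varphi_j',z_j',y_j'$ over $R$ that agrees with the given one modulo $\fm^s\wh R$. Let $G'$ be the complex of free $R$-modules with differentials $\varphi_j'$, and set $N=\coker(\varphi_1')$.

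By (\ref{perturb}) and faithful flatness, $G'$ is exact in degrees $1,\dots,m$. So $\Tor_j^R(M,N)\cong\HH_j(G'\otimes M)$ for $1\leq j\leq m$. For the same reason this module is zero whenever $\HH_j(G\otimes\wh M)=0$. In the remaining degrees $z_j'$ defines a cycle of $G'\otimes M$. It is not a boundary, because (\ref{eqnb}) depends only on $z_j$ and $\varphi_{j+1}$ modulo $\fm^s$.
\end{proof}

\begin{chunk}\label{etale}
Let $R$ be excellent. Its Henselization $R^h$ is excellent and has completion $\wh R$. Furthermore $R^h$ is a direct limit of local rings $R'=B_{\fn}$, where $B=R[X]/(f)$ with $f$ monic and $\fn=(\fm,X)B$, and the maps $R\to R'\to R^h$ are faithfully flat; see \cite[Chapter VIII]{Ra}. Each $R^h$-module is extended from one of the rings $R'$.

Let $M$ be an $R$-module, $W$ an $\wh R$-module and $m\geq 1$. Applying Proposition \ref{pattern} to $R^h$, we obtain such a ring $R'$ and an $R'$-module $N'$ such that, for $1\leq j\leq m$,
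$$\Tor_j^R(M,N')=0\iff\Tor_j^{\wh R}(\wh M,W)=0.$$
\end{chunk}

\begin{proof}[Proof of Theorem \ref{thmB}]
For (i), apply Lemma \ref{lemK} with $B=\wh R$ and with $\mathbf x$ a system of parameters. Part (iii) follows from Proposition \ref{pattern}.

For (ii), let $W$ be an $\wh R$-module with $\Tor_n^{\wh R}(\wh M,W)=\Tor_{n+1}^{\wh R}(\wh M,W)=0$, where $n\geq 1$, and let $m>n$. Choose $R'=B_{\fn}$ and $N'$ as in (\ref{etale}). The ring $B$ is module-finite over $R$, so it is semilocal. Pick $x\in\fn$ outside all the other maximal ideals of $B$. Then $B/xB$ is local, and hence $R'/xR'=B/xB$ is a finitely generated $R$-module. Lemma \ref{lemK}, applied to $R\to R'$ with $c=1$, gives $\Tor_m^R(M,N')=0$. Therefore $\Tor_m^{\wh R}(\wh M,W)=0$.
\end{proof}

\begin{cor}\label{corhens}
Let $R$ be excellent and let $M$ be an $R$-module.
\begin{enumerate}[\rm(i)]
\item $\wh M$ is Tor-rigid over $\wh R$ if and only if $M\otimes_RR^h$ is Tor-rigid over $R^h$.
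\item If $M\otimes_RR[X]_{(\fm,X)}$ is Tor-rigid over $R[X]_{(\fm,X)}$, then $\wh M$ is Tor-rigid over $\wh R$.
\end{enumerate}
In particular, the modules in Theorem \ref{thmA} become non-rigid over $R^h$ and over $R[X]_{(\fm,X)}$.
\end{cor}

\begin{proof}
Part (i) follows from Theorem \ref{thmB}(iii) and faithful flatness. Part (ii) follows from (\ref{etale}), since $N'$ is a finitely generated module over $R[X]_{(\fm,X)}$.
\end{proof}

\section{Rigid-test modules via valuations}

Corso, Huneke, Katz and Vasconcelos \cite[Section 3]{CHKV} related the vanishing of Tor against $R/I$ to the integral closure of $I$. The next lemma is a valuative form of their argument, stated for modules. The point for us is that it involves only one valuation, and so only one analytic branch.

\begin{lem}\label{lemV}
Let $R\to V$ be a local homomorphism to a discrete valuation ring. Let $M$ be an $R$-module with an element $w$ such that $\fm w=0$ and $1\otimes w\neq 0$ in $V\otimes_RM$.
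\begin{enumerate}[\rm(i)]
\item If $\Tor_n^R(M,N)=0$ for an $R$-module $N$ and some $n\geq 1$, then we have $\Hom_R(\Omega^nN,V)=0$.
\item If $R\to V$ is injective, then $\Tor_n^R(M,N)=0$ implies $\pd(N)<n$. In particular $M$ is a rigid-test module.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $F$ be a minimal free resolution of $N$, and set $\Omega=\Omega^nN\subseteq\fm F_{n-1}$. The map $\Omega\otimes_RM\to F_{n-1}\otimes_RM$ is injective by hypothesis. It kills $a\otimes w$ for each $a\in\Omega$, because $\fm w=0$. Hence $a\otimes w=0$ in $\Omega\otimes_RM$.

Suppose $\lambda\colon\Omega\to V$ is a nonzero $R$-linear map. After dividing $\lambda$ by a generator of the ideal $\lambda(\Omega)V$, we may assume that $\lambda(a)$ is a unit for some $a\in\Omega$. Then $\lambda\otimes M$ sends $a\otimes w$ to $\lambda(a)(1\otimes w)\neq 0$, a contradiction.

(ii) A nonzero submodule of a free $R$-module has a nonzero map to $R\subseteq V$. So (i) gives $\Omega^nN=0$.
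\end{proof}

We will construct the completion first, and then appeal to the following standard gluing of points on the affine line.

\begin{chunk}\label{glue}
Let $S$ be a complete reduced one-dimensional local $\CC$-algebra with residue field $\CC$. Then $S\cong\wh R$ for a local domain $R$ essentially of finite type over $\CC$.

Indeed, identify the normalization of $S$ with $\overline S=\prod_{i=1}^r\CC[\![\tau-a_i]\!]$, where $a_1,\dots,a_r\in\CC$ are distinct. Choose $n$ so large that $g=\prod_i(\tau-a_i)^n$ satisfies $g\overline S\subseteq S$. Let $A$ be the preimage of $S$ under $\CC[\tau]\to\overline S$. Since $\CC[\tau]/(g)=\overline S/g\overline S$, there is an exact sequence
$$0\to A\to\CC[\tau]\to\overline S/S\to 0$$
of finitely generated $\CC[g]$-modules. Its $g$-adic completion identifies the $g$-adic completion of $A$ with $S$. Thus exactly one maximal ideal of $A$ contains $g$, and we take $R$ to be the localization of $A$ at that ideal.

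Every nonmaximal prime of $S$ contracts to zero in $R$. So, if $S\to V$ is a surjection onto a discrete valuation ring, then $R\to V$ is injective. Note also that an $S$-module $M$ of finite length is an $R$-module of finite length with $\wh M=M$.
\end{chunk}

\begin{eg}\label{egaxes}
Set
$$S=\CC[\![x,y,z]\!]/(xy,xz,yz),\qquad M=S/(y-z,\,x^2),\qquad W=S/(y),$$
and choose $R$ as in (\ref{glue}). Then $M\cong\CC[x,y]/(x,y)^2$ has length three. Put $V=S/(y,z)=\CC[\![x]\!]$ and $w=x\in M$. Then $\fm w=0$, and $w$ is nonzero in $M/(y,z)M=V/x^2V$. By Lemma \ref{lemV}(ii), $M$ is a rigid-test $R$-module.

The minimal free resolution of $W$ begins with $S^2\xrightarrow{(x\ z)}S\xrightarrow{y}S$. Both $(0:_My)$ and $(x,z)M$ equal $\fm M$, so $\Tor_1^S(M,W)=0$. On the other hand $\Omega^2W=(x,z)S$ has nonzero image in $V$. Lemma \ref{lemV}(i), applied over $S$, gives $\Tor_2^S(M,W)\neq 0$. As $\dim(S)=1$, this also shows that $\pd_S(W)=\infty$. Theorem \ref{thmA}(i) follows.
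\end{eg}

A complete intersection example needs a more elaborate module. We start from a module over a polynomial ring in two variables. We then let four further variables act on it in such a way that two quadratic relations account for all of its first Koszul homology.

\begin{chunk}\label{cimodule}
Set $P=\CC[t_1,t_2]$ and $\ft=(t_1,t_2)$. Let $\Phi(b,e)$ be the $b\times(b+1)$ matrix whose $(l,l)$ entries are $t_1^e$, whose $(l,l+1)$ entries are $t_2^e$, and whose other entries are zero. Both $t_1^{be}$ and $t_2^{be}$ are maximal minors of $\Phi(b,e)$, so they kill its cokernel. Define three $P$-modules of finite length:
\begin{enumerate}[\rm(a)]
\item $E=\coker\Phi(5,2)$, with generators $e_1,\dots,e_5$. It is killed by $t_1^{10}$ and $t_2^{10}$.
\item $D=P^3/\ft Y$, with generators $d_1,d_2,d_3$, where $Y\subseteq P^3$ is generated by the four columns of $\Phi(3,10)$. Let $y_1,\dots,y_4\in D$ be the images of these columns.
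\item $Pw\cong P/\ft$. We also write $y_5=w$.
\end{enumerate}
Set $M=D\oplus E\oplus Pw$. Note that $\ft y_l=0$ for $l=1,\dots,5$.

If $F$ is a free $P$-module and $Z\subseteq\ft F$, then $(a_1,a_2)\mapsto t_1a_1+t_2a_2$ induces an isomorphism $\HH_1(\KK(t_1,t_2;F/Z))\cong Z/\ft Z$. Therefore $\HH_1(\KK(t_1,t_2;M))$ is generated by the classes of the following cycles:
\begin{equation}\label{eqcycles}
\zeta_1,\dots,\zeta_6\in E^2,\qquad (y_l,0)\ \text{ and }\ (0,y_l)\quad\text{for } l=1,\dots,5.
\end{equation}
Here the $\zeta_i$ come from the six columns of $\Phi(5,2)$, and we choose them with components in $\ft E$.

For $i,j\in\{1,2\}$, define a $P$-linear endomorphism $s_{ij}$ of $M$ by
$$s_{ij}(d_l)=\text{the $j$th component of }\zeta_{2l-2+i},\qquad s_{ij}(e_l)=\delta_{ij}y_l,\qquad s_{ij}(w)=0.$$
The first rule is well defined, and sends $y_1,\dots,y_4$ to zero, because $Y\subseteq(t_1^{10},t_2^{10})P^3$. The second is well defined, and sends $\ft E$ to zero, because $\ft y_l=0$. The image of each $s_{ij}$ lies in $\ft E+\sum_lPy_l$. Hence the composite of any two of the $s_{ij}$ is zero, and in particular they commute.

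Thus $M$ is a module over the polynomial ring $Q=P[s_{11},s_{12},s_{21},s_{22}]$, and it is killed by a power of the homogeneous maximal ideal. It has the following properties.
\begin{enumerate}[\rm(i)]
\item $M$ is killed by $f_i=s_{i1}t_1+s_{i2}t_2$ for $i=1,2$. On the $d_l$ this holds because the $\zeta$'s are cycles, and on the $e_l$ it holds because $\ft y_l=0$.
\item Each cycle in (\ref{eqcycles}) has the form $(s_{i1}m,s_{i2}m)$ for some $i$ and some $m\in M$.
\item Map $Q$ to $V=\CC[\![\tau]\!]$ by $t_j\mapsto 0$ and $s_{ij}\mapsto\delta_{ij}\tau$. Let $\pi\colon M\to V/\tau^2V$ be the $P$-linear map with $\pi(e_5)=1$ and $\pi(w)=\tau$ that kills $D$ and $e_1,\dots,e_4$. Checking on generators shows that $\pi$ is $Q$-linear.
\end{enumerate}
\end{chunk}

\begin{proof}[Proof of Theorem \ref{thmA}(ii)]
Keep the notation of (\ref{cimodule}). The quadrics $f_1$ and $f_2$ define a three-dimensional complete intersection $X\subseteq\PP^5$. By the Jacobian criterion, its singular locus is the surface $t_1=t_2=\det(s_{ij})=0$. So the point $o$ given by $t_j=0$ and $s_{ij}=\delta_{ij}$ is a smooth point of $X$.

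Choose $q\geq 2$ such that all forms of degree $q$ kill $M$, and let $g_1,g_2,g_3$ be general forms of degree $q$ that vanish at $o$. The linear system of such forms has no base point other than $o$, and it separates tangent directions at $o$. By Bertini's theorem, $g_1,g_2,g_3$ cut out a finite reduced subscheme of $X$. Therefore
$$S=\CC[\![t_1,t_2,s_{11},s_{12},s_{21},s_{22}]\!]/(f_1,f_2,g_1,g_2,g_3)$$
is a reduced one-dimensional complete intersection. Moreover $M$ is an $S$-module, and the map $Q\to V$ induces a surjection $S\to V$.

Choose $R$ as in (\ref{glue}); it is a complete intersection domain. We have $\fm w=0$ and $\pi(w)\neq 0$, so $1\otimes w\neq 0$ in $V\otimes_RM$. By Lemma \ref{lemV}(ii), $M$ is a rigid-test $R$-module.

Set $W=S/(t_1,t_2)$. Then $\Omega^2W$ is the kernel of $(t_1\ t_2)\colon S^2\to S$, and it contains $(-t_2,t_1)$, $(s_{11},s_{12})$ and $(s_{21},s_{22})$. Hence $\Tor_1^S(M,W)$ is a quotient of $\HH_1(\KK(t_1,t_2;M))$ in which all the cycles $(s_{i1}m,s_{i2}m)$ are zero. By (\ref{cimodule})(ii), $\Tor_1^S(M,W)=0$. The first coordinate gives a map $\Omega^2W\to V$ that sends $(s_{11},s_{12})$ to $\tau$. So $\Tor_2^S(M,W)\neq 0$ by Lemma \ref{lemV}(i), and consequently $\pd_S(W)=\infty$. This settles the one-dimensional case.

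For dimension $d\geq 2$, let $\mathbf u=u_1,\dots,u_{d-1}$ be variables that act as zero on $M$, and set $R'=R[\mathbf u]_{(\fm,\mathbf u)}$. Since $\CC(\!(\tau)\!)$ has infinite transcendence degree over $\CC$, we can extend $R\to V$ to an injective local homomorphism $R'\to V$ that sends each $u_i$ into $\tau^2V$. The map $\pi$ is then $R'$-linear, so $M$ is a rigid-test $R'$-module by Lemma \ref{lemV}(ii). Finally, $\wh{R'}=S[\![\mathbf u]\!]$, the module $W[\![\mathbf u]\!]$ has infinite projective dimension over this ring, and $\Tor_j^{S[\![\mathbf u]\!]}(M,W[\![\mathbf u]\!])\cong\Tor_j^S(M,W)$ for all $j$.
\end{proof}

\section{Rigid-test modules over a normal singularity}

The rings of section 4 are analytically reducible. Here we prove Theorem \ref{thmA}(iii), which shows that this is not the only obstruction. We use two results on hypersurfaces.

\begin{chunk}\label{hyper}
Let $S$ be a hypersurface that contains a field and has an isolated singularity, and let $L$ and $C$ be $S$-modules. Hochster's invariant $\theta^S(L,C)$ is the length of $\Tor_{2j}^S(L,C)$ minus the length of $\Tor_{2j+1}^S(L,C)$, for $j\gg0$. It is additive on short exact sequences and vanishes when $C$ is free.
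\begin{enumerate}[\rm(i)]
\item (Dao \cite[2.8]{Da1}) If $\theta^S(L,C)=0$ and $\Tor_1^S(L,C)=0$, then $\Tor_j^S(L,C)=0$ for all $j\geq 1$.
\item (Huneke and Wiegand \cite[1.9]{HW2}) If $\Tor_j^S(L,C)=0$ for all $j\gg 0$, then $\pd(L)<\infty$ or $\pd(C)<\infty$.
\end{enumerate}
\end{chunk}

Our ring is a quotient of a hypersurface $xy=f(z,w)$ with $f$ irreducible. Such hypersurfaces appear in \cite[Section 3]{Da1} as examples on which $\theta$ vanishes.

\begin{chunk}\label{ring}
Set $f=z^2-w^2-w^4$, which is irreducible in $\CC[z,w]$, and set
$$A=\CC[x,y,z,w]/(xy-f),\qquad R_0=A_{(x,y,z,w)}.$$
Let $R$ be the ring of invariants of the involution of $R_0$ that negates the four variables. Then $R$ is a local domain essentially of finite type over $\CC$, and $R_0$ is module-finite over $R$. Put $S=\wh{R_0}$ and $T=\wh R$. Then $S=R_0\otimes_RT$, and $T$ is the ring of invariants in $S$.

With $w'=w(1+w^2)^{1/2}$ we have $f=(z-w')(z+w')$, and the involution negates $w'$. Thus $S$ and $T$ are the completions of
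$$\bigoplus_m\HH^0(\PP^1\times\PP^1,\cO(m,m))\quad\text{and}\quad\bigoplus_m\HH^0(\PP^1\times\PP^1,\cO(2m,2m)),$$
respectively. So $S$ is a hypersurface with an isolated singularity. The ring $T$, being the completed anticanonical ring of $\PP^1\times\PP^1$, is a three-dimensional normal Gorenstein isolated singularity. The same then holds for $R$.
\end{chunk}

\begin{chunk}\label{groth}
For every $R_0$-module $C_0$ and every $S$-module $L$ we have $\theta^S(L,C_0\otimes_{R_0}S)=0$.

It suffices to show that $G_0(R_0)/\ZZ[R_0]$ is a torsion group. The ring $A[1/x]=\CC[x^{\pm1},z,w]$ has $G_0=\ZZ$. The ring $A/xA$ is a polynomial ring in $y$ over the one-dimensional domain $\CC[z,w]/(f)$. By the localization sequence and the homotopy invariance of $G_0$, the group $G_0(A)$ is generated by $[A]$, by $[A/xA]=0$, and by the classes $[A/(x,\fp)]$, where $\fp$ runs over the maximal ideals of $\CC[z,w]/(f)$. Hence its quotient $G_0(R_0)$ is generated by $[R_0]$ and $[R_0/(x,z,w)]$. Finally $2[R_0/(x,z,w)]=[R_0/(x,w)]=0$, because $x,w$ is a regular sequence.
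\end{chunk}

\begin{chunk}\label{lines}
For $a,b\in\ZZ$, let $T(a,b)$ be the completion of
$$\bigoplus_m\HH^0(\PP^1\times\PP^1,\cO(a+2m,b+2m)).$$
This is a reflexive $T$-module of rank one, with $T(a,b)^*\cong T(-a,-b)$ and $T(a+2,b+2)\cong T(a,b)$. On the punctured spectrum $U$ of $T$ these modules are invertible, and tensoring them adds the indices. Furthermore
$$\HH^1(U,T(a,b))\cong\bigoplus_m\HH^1(\PP^1\times\PP^1,\cO(a+2m,b+2m)),$$
and $T(a,b)$ is maximal Cohen-Macaulay exactly when this group is zero. By the K\"unneth formula, $\HH^1(\cO(a,b))\neq0$ if and only if one of $a,b$ is at least $0$ and the other is at most $-2$. Therefore:
\begin{enumerate}[\rm(i)]
\item $\HH^1(U,T(a,b))=0$ if $|a-b|\leq 1$, or if $(a,b)$ is $(3,1)$ or $(1,3)$.
\item $\HH^1(U,T(4,2))\neq 0$.
\end{enumerate}
Let $L$ be the completion of $\bigoplus_m\HH^0(\cO(m+1,m))$. It is a nonfree maximal Cohen-Macaulay $S$-module, so $\pd_S(L)=\infty$. As $T$-modules,
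$$S\cong T\oplus T(1,1)\quad\text{and}\quad L\cong T(1,0)\oplus T(2,1).$$
\end{chunk}

Now consider the maximal Cohen-Macaulay $T$-module
$$X=T(1,0)\oplus T(2,1)\oplus T(3,1)\oplus T(1,2)^{\oplus 4}.$$
Its first three summands will give rigidity over $R$. The last one makes it descend to $R$.

\begin{lem}\label{lemdesc}
There is an $R$-module $M'$ such that $\wh{M'}$ is isomorphic to $X\oplus X$ up to free summands.
\end{lem}

\begin{proof}
The ring $T$ surjects onto a discrete valuation ring, so modules of finite length have class zero in $G_0(T)$. The Euler sequences on the two factors of $\PP^1\times\PP^1$ yield complexes
\begin{gather*}
0\to T(a-1,b)\to T(a,b)^{\oplus2}\to T(a+1,b)\to 0,\\
0\to T(a,b-1)\to T(a,b)^{\oplus2}\to T(a,b+1)\to 0
\end{gather*}
whose homology has finite length. Hence there are $\alpha,\beta,\gamma\in G_0(T)$ such that $[T(a,b)]=[T]+a\alpha+b\beta+ab\gamma$ for all $a,b$.

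Since $T(a+2,b+2)\cong T(a,b)$, we have $2\alpha+2\beta+(2a+2b+4)\gamma=0$ for all $a,b$. So $2\gamma=0$ and $2\beta=-2\alpha$. It follows that $2[T(a,b)]=2[T]+2(a-b)\alpha$. The differences $a-b$ for the summands of $X$ add up to $1+1+2-4=0$. Therefore $2[X]\in\ZZ[T]$, and (\ref{extended})(ii) applies.
\end{proof}

\begin{prop}\label{propnormal}
Let $N$ be a maximal Cohen-Macaulay $R$-module. If $\Tor_n^T(X,\wh N)=0$ for some $n\geq 1$, then $N$ is free.
\end{prop}

\begin{proof}
Let $F$ be a minimal free resolution of $N$, and set $G=F\otimes_RS$, with differential $\partial$. As $L$ is a direct summand of $X$, we have
$$\HH_n(G\otimes_SL)\cong\Tor_n^T(L,\wh N)=0.$$
Set $C=\coker(\partial_n)$ and $Z=\ker(\partial_n)$. The module $\Tor_1^S(L,C)$ is a quotient of $\HH_n(G\otimes_SL)$, so it is zero. Since $C$ is extended from $R_0$, we have $\theta^S(L,C)=0$ by (\ref{groth}). Now (\ref{hyper}) shows that $\Tor_j^S(L,C)=0$ for all $j\geq 1$ and that $\pd_S(C)<\infty$. In particular $\pd_S(C)\leq 3$.

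The exact sequence $0\to Z\to G_n\to G_{n-1}\to C\to 0$ therefore remains exact after tensoring with $L$. This gives
$$0=\HH_n(G\otimes_SL)\cong\coker(G_{n+1}\otimes_SL\to Z\otimes_SL)\cong \HH_n(G)\otimes_SL,$$
so that $\HH_n(G)=0$. Hence $\ker(\partial_{n+1})$ is a third syzygy of $C$, and it is a free $S$-module.

As a complex of $T$-modules, $F\otimes_RT$ is a direct summand of $G$. So $\Omega^{n+2}\wh N$ is a direct summand of the $T$-module $\ker(\partial_{n+1})$. By (\ref{lines}) and the Krull-Schmidt theorem,
$$\Omega^{n+2}\wh N\cong T^{\oplus a}\oplus T(1,1)^{\oplus b}$$
for some $a,b\geq 0$. As $T(3,1)$ is a direct summand of $X$, parts (i) and (iii) of (\ref{tate}) give
$$0=\Tor_n^T(\wh N,T(3,1))\cong\tTor_{-2}^T(\Omega^{n+2}\wh N,T(3,1))\cong \HH^1(U,T(4,2))^{\oplus b}.$$
Thus $b=0$ by (\ref{lines})(ii). So $N$ has finite projective dimension, and being maximal Cohen-Macaulay it is free.
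\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(iii)]
Let $M'$ be as in Lemma \ref{lemdesc} and set $M=\Omega^3M'$. Then $M$ is maximal Cohen-Macaulay. It is a rigid-test module by Proposition \ref{propnormal} and (\ref{reduce}).

Set $Y=T(0,1)$. On $U$, the sheaf $Y\otimes X$ is a direct sum of copies of $T(1,1)$, $T(2,2)$, $T(3,2)$ and $T(1,3)$. So $\tTor_{-2}^T(Y,X)=0$ by (\ref{tate})(iii) and (\ref{lines})(i). On the other hand $Y^*\cong T(2,1)$ is a nonfree direct summand of $X$. So $\tTor_{-1}^T(Y,X)\neq 0$ by (\ref{tate})(ii).

Finally set $W=\Omega^{-6}Y$, a nonfree maximal Cohen-Macaulay $T$-module. By (\ref{tate})(i) we have $\Tor_j^T(\wh M,W)\cong\tTor_{j-3}^T(Y,X)^{\oplus 2}$ for $j\geq 1$. This is zero for $j=1$ and nonzero for $j=2$.
\end{proof}

\section{Long gaps over rings that are not excellent}

This section contains the proof of Theorem \ref{thmC}. It rests on the following theorem of Heitmann, which was applied to the vanishing of Ext by Celikbas and Takahashi \cite{CT}.

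\begin{chunk}\label{heitmann} (Heitmann \cite[Main Theorem]{He2})
Every complete local ring that contains a field and has depth at least two is the completion of a local domain with an isolated singularity.
\end{chunk}

\begin{chunk}\label{setup}
Let $T_0$ be a complete Gorenstein local $\CC$-algebra with residue field $k=\CC$. Let $e\geq 2$, and set $T=T_0[\![z_1,\dots,z_e]\!]$. We regard $T_0$-modules as $T$-modules on which $\mathbf z=z_1,\dots,z_e$ acts as zero. By (\ref{heitmann}) there is a local domain $R$ with an isolated singularity such that $\wh R=T$. It is Gorenstein of dimension at least two, and hence normal.

If $Y$ is a maximal Cohen-Macaulay $T_0$-module and $X$ is any $T_0$-module, then flatness gives
\begin{equation}\label{eqbase}
\tTor_j^T(Y\otimes_{T_0}T,X)\cong\tTor_j^{T_0}(Y,X)\quad\text{for all } j\in\ZZ.
\end{equation}
So each gap in Tate homology over $T_0$ is also a gap over $T$. For modules that come from $R$, in contrast, a single vanishing spreads:
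\end{chunk}

\begin{lem}\label{lemspread}
In the setting of (\ref{setup}), let $N$ be a maximal Cohen-Macaulay $R$-module and let $X$ be a $T_0$-module.
\begin{enumerate}[\rm(i)]
\item The $T$-module $\Tor_j^{T_0}(X,\wh N)$ has finite length for all $j\geq 1$.
\item If $\Tor_i^T(X,\wh N)=0$ for some $i>e$, then $\Tor_j^{T_0}(X,\wh N)=0$ for $i-e\leq j\leq i$.
\item If $\Tor_i^{T_0}(k,\wh N)=0$ for some $i\geq 1$, then $N$ is free.
\end{enumerate}
\end{lem}

\begin{proof}
Since $R$ has an isolated singularity, $N$ is locally free on the punctured spectrum of $R$. So $\wh N$ is locally free on that of $T$. As $\Tor_j^{T_0}(X,\wh N)\cong\Tor_j^T(X\otimes_{T_0}T,\wh N)$, part (i) follows.

Let $F$ be a minimal free resolution of $X$ over $T_0$. Then $\KK(\mathbf z;F\otimes_{T_0}T)$ is a free resolution of $X$ over $T$, and hence
\begin{equation}\label{eqkos}
\Tor_i^T(X,\wh N)\cong \HH_i(\KK(\mathbf z;F\otimes_{T_0}\wh N)).
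\end{equation}
Part (ii) now follows from (i) and (\ref{koszul})(iii).

In (iii) we have $\Tor_1^{T_0}(k,\Omega_T^{i-1}\wh N)=0$. By the local criterion for flatness, $\Omega_T^{i-1}\wh N$ is flat over $T_0$. So $\Tor_j^{T_0}(k,\wh N)=0$ for all $j\geq i$. By (\ref{eqkos}) and (\ref{koszul})(i) we get $\Tor_{i+e}^T(k,\wh N)=0$. Thus $N$ has finite projective dimension, and so it is free.
\end{proof}

For long gaps we use Veronese subrings. Their failure of Tor-rigidity was observed by Dao \cite[2.6]{Da2}; see also \cite[A.1]{CGZS}.

\begin{proof}[Proof of the first assertion of Theorem \ref{thmC}]
Fix an even integer $e\geq n+3$. Set $X=\CC[\![x_1,\dots,x_e]\!]$, and let $T_0$ be the subring of invariants of the involution $x_i\mapsto -x_i$. As $e$ is even, $T_0$ is Gorenstein. It has an isolated singularity, and $X$ is a nonfree maximal Cohen-Macaulay $T_0$-module. Let $T$ and $R$ be as in (\ref{setup}), so that $\dim(R)=2e$.

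The $T$-module $\Omega_T^eX$ is maximal Cohen-Macaulay. It is locally free on the punctured spectrum, because $X$ is supported on $V(\mathbf z)$, and $T$ is regular at the nonmaximal primes that contain $\mathbf z$. By (\ref{extended})(i) there is an $R$-module $M'$ such that $\wh{M'}$ is $\Omega_T^eX\oplus\Omega_T^{e+1}X$ up to free summands. Set $M=\Omega^{2e}M'$.

To prove that $M$ is a rigid-test module, we verify the hypothesis of (\ref{reduce}). Let $N$ be a maximal Cohen-Macaulay $R$-module with $\Tor_m^R(M',N)=0$ for some $m\geq 1$. Then $\Tor_{m+e}^T(X,\wh N)=0$. By Lemma \ref{lemspread}(ii), $\Tor_j^{T_0}(X,\wh N)=0$ for $m\leq j\leq m+e$. The Koszul complex on $x_1,\dots,x_e$ is a resolution of $k$ of length $e$ by direct sums of copies of $X$. Splitting it into short exact sequences gives $\Tor_{m+e}^{T_0}(k,\wh N)=0$. So $N$ is free by Lemma \ref{lemspread}(iii).

Next set $Y=\Hom_{T_0}(X,T_0)$, and let $U$ be the punctured spectrum of $T_0$. On $U$ we have $X\cong\cO_U\oplus\mathcal L$, where $\mathcal L$ is invertible and $\mathcal L^{\otimes 2}\cong\cO_U$. Hence $Y\otimes X\cong X\oplus X$ on $U$. Since $\depth(X)=e$, we have $\HH^j(U,X)=0$ for $1\leq j\leq e-2$. Therefore (\ref{tate}) gives
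$$\tTor_j^{T_0}(Y,X)=0\ \text{ for } 1-e\leq j\leq -2,\qquad \tTor_{-1}^{T_0}(Y,X)\cong\sHom_{T_0}(X,X)\neq 0.$$
Take $W=\Omega_T^{-3e-n-3}(Y\otimes_{T_0}T)$. By (\ref{tate})(i) and (\ref{eqbase}), for $j\geq 1$,
$$\Tor_j^T(\wh M,W)\cong\tTor_{j-n-3}^{T_0}(Y,X)\oplus\tTor_{j-n-2}^{T_0}(Y,X).$$
As $e\geq n+3$, this is zero for $1\leq j\leq n$, and it is nonzero for $j=n+1$.
\end{proof}

For the two-dimensional example we use a Gorenstein ring whose maximal ideal has cube zero. The comparison of Betti numbers below is of a kind that is familiar for such rings; see, for example, \cite{HSV}.

\begin{proof}[Proof of the second assertion of Theorem \ref{thmC}]
Set
$$T_0=\CC[u,v,w]/(uv,\,uw,\,vw,\,u^2-v^2,\,u^2-w^2).$$
This is a Gorenstein ring with Hilbert function $1,3,1$; let $\fn$ be its maximal ideal. Take $e=2$ in (\ref{setup}), so that $\dim(R)=2$. The module $X=T_0/(u-v,w)\cong\CC[u]/(u^2)$ has finite length. So it is also an $R$-module, and it equals its own completion. Set $M'=\Omega_R^2X$ and $M=\Omega_R^2M'$.

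We again verify the hypothesis of (\ref{reduce}). Let $N$ be a maximal Cohen-Macaulay $R$-module with $\Tor_m^R(M',N)=0$ for some $m\geq 1$. By Lemma \ref{lemspread}(ii), $\Tor_j^{T_0}(X,\wh N)=0$ for $j=m,m+1,m+2$. For $j\geq 1$ let $b_j$ be the length of $\Tor_j^{T_0}(k,\wh N)$, which is finite by Lemma \ref{lemspread}(i). The exact sequence $0\to k\to X\to k\to 0$ gives $b_m=b_{m+1}=b_{m+2}$.

The exact sequence $0\to k\to\fn\to k^3\to 0$ induces an exact sequence
$$\Tor_{m+1}^{T_0}(\fn,\wh N)\to\Tor_{m+1}^{T_0}(k,\wh N)^{\oplus3}\to\Tor_m^{T_0}(k,\wh N),$$
whose first term has length $b_{m+2}$. Hence $3b_{m+1}\leq b_{m+2}+b_m=2b_{m+1}$, and so $b_{m+1}=0$. By Lemma \ref{lemspread}(iii), $N$ is free. Thus $M$ is a rigid-test module.

Now set $Y=T_0/(v,w)$. We have $(0:u)=(v,w)$ and $(0:(v,w))=(u)$. So the part of the minimal complete resolution of $Y$ in degrees $1,0,-1,-2$ is
$$T_0^2\xrightarrow{(v\ w)}T_0\xrightarrow{\ u\ }T_0\xrightarrow{\binom{v}{w}}T_0^2.$$
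On $X$ we have $v=u$ and $w=0$. So this complex remains exact after tensoring with $X$; that is, $\tTor_{-1}^{T_0}(Y,X)=\tTor_0^{T_0}(Y,X)=0$. In degree $1$ the element $(0,1)\in X^2$ is a cycle. It is not a boundary, since the resolution is minimal. Hence $\tTor_1^{T_0}(Y,X)\neq 0$.

Take $W=\Omega_T^{-6}(Y\otimes_{T_0}T)$. By (\ref{tate})(i) and (\ref{eqbase}) we have $\Tor_j^T(\wh M,W)\cong\tTor_{j-2}^{T_0}(Y,X)$ for $j\geq 1$. This is zero for $j=1,2$ and nonzero for $j=3$.
\end{proof}

\begin{rmk}
The rings constructed in this section are not excellent. Their singularities are isolated, whereas their completions are singular at the nonmaximal prime generated by the maximal ideal of $T_0$. For $n\geq 2$ this cannot be avoided, by Theorem \ref{thmB}(ii).
\end{rmk}

The proof above gives a gap of length $n$ in dimension at most $2n+8$, and Theorem \ref{thmB}(i) rules out such a gap in dimension less than $n$. Also, all of our modules $M$ have infinite projective dimension. This leaves the following cases undecided.

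\begin{ques}
Is the bound $\dim(R)+1$ in Theorem \ref{thmB}(i) optimal when $\dim(R)\geq 3$? Does Tor-rigidity ascend to the completion for modules of finite projective dimension?
\end{ques}

\end{document}
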